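\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Comment}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\kb}{{\bar{k}}}
\newcommand{\xvec}{\mathbf{x}}
\newcommand{\Uvec}{\mathbf{U}}
\newcommand{\Vvec}{\mathbf{V}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\RSI}{\mathcal{R}_{\mathrm{SI}}}

\title{A Short Proof of the Capacity Theorem for the Fading Interference Channel with a Relay and Feedback Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When both receivers of a fading interference channel feed their observations back to a relay and the interference is very strong, the capacity region is a rectangle. This is a theorem of Zahavi and Dabora. We give a short, self-contained proof under the original hypotheses. The converse is a scalar entropy bound in which the fading phases are dropped from the conditioning. In the direct part the relay merely repeats two decisions of the receivers, and every decision is a single-user test on a single block. The same code achieves the region that Zahavi and Dabora give for strong interference. We show that this second region is the capacity region if each receiver must decode both messages. Contrary to their claim, it is not the capacity region in general: the sum capacity can be larger by a factor approaching two.
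\end{abstract}

\section{Introduction}
In the interference channel (IC), two transmitter-receiver pairs share one medium. Carleial \cite{Carleial} observed that very strong interference (VSI) costs nothing, because each receiver can decode it first and remove it. For the wider regime of strong interference (SI), Sato \cite{Sato} proved that the capacity region of the Gaussian IC does not shrink if both receivers must decode both messages.

For the relay channel, Cover and El Gamal \cite{CEG} introduced block-Markov decode-and-forward (DF), and proved it optimal when the relay receives feedback from the destination. Backward decoding of block-Markov codes is due to Willems, see \cite{WvdM}. Kramer, Gastpar and Gupta \cite{KGG} showed that uniform fading phases, unknown to the transmitters, make correlation between the inputs useless, and obtained capacity theorems for fading relay networks. The IC with a relay was studied by Sahin and Erkip \cite{SE} and by Mari\'c, Dabora and Goldsmith \cite{MDG}. Dabora \cite{DaboraITW,Dabora} treated its fading version with good source-relay links, using independent Gaussian codebooks and DF.

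Zahavi and Dabora \cite{ZD} added feedback links and obtained the interference channel with a relay and feedback (ICRF). Their first main result, \cite[Theorem 1]{ZD}, gives its capacity region in the VSI regime for arbitrary source-relay links. Their converse maximizes five cut-set expressions, using conditional covariance matrices, Schur complements and determinant expansions. Their direct part takes a multiple-access region for the relay from \cite{KGG}, decodes each message by intersecting lists from two blocks, and then shows that the relay's constraints are redundant. We are not aware of a later proof. A companion result, \cite[Theorem 2]{ZD}, asserts a capacity region for the SI regime.

\subsection*{Main Contributions}
\begin{itemize}
\item We prove \cite[Theorem 1]{ZD} in full generality. The converse uses no matrices and no optimization over input distributions. The direct part uses no multiple-access decoder, no rate region for the relay and no decoding across blocks.
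\item With the same code we prove the direct part of \cite[Theorem 2]{ZD}, and we prove its converse when each receiver must decode both messages.
\item We do not prove \cite[Theorem 2]{ZD} as stated, because it is false. We give an explicit counterexample.
\end{itemize}
The coding tools are those of the works above. In particular, the order of decoding at the receivers is that of \cite{ZD}, where it is also noted that feedback lets the relay decode whenever the receivers can. That fact is obtained there by comparing rate regions. We use it literally, by letting the relay run the receivers' decoders. Dropping the phases is a shortcut for the symmetry and concavity argument of \cite{KGG}.

Section \ref{sec:model} fixes the model, and Section \ref{sec:pre} contains the one lemma we need. The short proof is in Section \ref{sec:vsi}. Section \ref{sec:si}, which that proof does not use, deals with the SI regime, and Section \ref{sec:con} concludes.

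\section{Notations and Channel Model}
\label{sec:model}
Logarithms are to base $2$. Bold letters denote words of length $n$, and $Y_k^i\triangleq(Y_{k,1},\dots,Y_{k,i})$. For $k\in\{1,2\}$ we write $\kb\triangleq3-k$. The circularly symmetric complex Normal law with variance $P$ is $\CN(0,P)$.

The transmitters Tx$_1$, Tx$_2$ and the relay have inputs $X_1,X_2,X_3$. The receivers Rx$_1$, Rx$_2$ and the relay observe
\begin{align*}
Y_{k,i}&=H_{1k,i}X_{1,i}+H_{2k,i}X_{2,i}+H_{3k,i}X_{3,i}+Z_{k,i},\qquad k\in\{1,2\},\\
Y_{3,i}&=H_{13,i}X_{1,i}+H_{23,i}X_{2,i}+Z_{3,i}.
\end{align*}
The noises and the coefficients are mutually independent and i.i.d.\ in time, and the noises are $\CN(0,1)$. Each coefficient has a uniform phase, independent of its magnitude. The laws of the magnitudes are arbitrary. Rx$_k$ knows $\tH_k\triangleq(H_{1k},H_{2k},H_{3k})$, and feeds $(Y_k,\tH_k)$ back to the relay with a delay of one symbol.

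\begin{definition}
In an $(R_1,R_2,n)$ code, the messages $M_k$ are uniform on sets of size $\lceil2^{nR_k}\rceil$, and independent of each other and of the channel. The word $X_k^n$ is a function of $M_k$. The relay symbol $X_{3,i}$ is a function of all outputs and coefficients up to time $i-1$. Rx$_k$ estimates $M_k$ from $(Y_k^n,\tH_k^n)$. We require $\E\{|X_{l,i}|^2\}\le P_l$ for $l=1,2,3$ and every $i$.
\end{definition}

\begin{definition}
Let $P_e$ be the probability that either estimate is wrong. The capacity region is the closure of the set of pairs for which there are $(R_1,R_2,n)$ codes with $P_e\to0$ as $n\to\infty$.
\end{definition}

Unless stated otherwise, single-letter mutual informations are evaluated with independent inputs $X_l\sim\CN(0,P_l)$. We abbreviate
\[
A_k\triangleq I(X_k,X_3;Y_k|X_\kb,\tH_k)=\E\big\{\log(1+|H_{kk}|^2P_k+|H_{3k}|^2P_3)\big\}.
\]
Two special cases have $H_{lk}=a_{lk}F_{lk}$ with constants $a_{lk}\ge0$. In \emph{phase fading} $F_{lk}$ is uniform on the unit circle, and in \emph{Rayleigh fading} it is $\CN(0,1)$.

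\section{Preliminaries}
\label{sec:pre}
Besides Fano's inequality we use two standard facts. A complex random variable $W$ satisfies $h(W)\le\log(\pi e\,\E\{|W|^2\})$. If $(U_L,V_L)\to(U,V)$ in law, then $\liminf I(U_L;V_L)\ge I(U;V)$, because relative entropy is jointly lower semicontinuous under weak convergence \cite{Posner}. Our decoders use Shannon's threshold test \cite{Shannon}.

\begin{lemma}
\label{lem:test}
Let the law of $(U,V)$ have a density $\ell$ with respect to the product of its marginals, and let $R<I(U;V)$. Let $(\Uvec,\Vvec)$ consist of $n$ i.i.d.\ copies of $(U,V)$. Consider at most $2^{nR}$ further words, each distributed as $\Uvec$ and independent of $\Vvec$. There is a test, depending only on the tested word and on $\Vvec$, which with probability tending to one accepts $\Uvec$ and rejects all the further words.
\end{lemma}
\begin{proof}
Fix $R<\gamma<I(U;V)$, and accept $\mathbf u$ if $\prod_i\ell(u_i,V_i)>2^{n\gamma}$. Since $\E\{\log\ell(U,V)\}=I(U;V)$, the law of large numbers shows that $\Uvec$ is accepted with probability tending to one. For a further word the product has mean $1$. By Markov's inequality, some further word is accepted with probability at most $2^{n(R-\gamma)}$.
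\end{proof}

To \emph{decode with $(U,V)$} means to output the index of the unique accepted candidate, or $0$ if there is no unique one. Below, $U$ consists of inputs, and $V$ consists of outputs, their coefficients and possibly other inputs. The density $\ell$ exists because the noise is Gaussian. By independence, $I(U;V)$ is the usual conditional mutual information. For example, $I(X_1,X_3;Y_1,X_2,\tH_1)=A_1$.

\section{ICRFs in the Very Strong Interference Regime}
\label{sec:vsi}
\begin{theorem}[{\cite[Theorem 1]{ZD}}]
\label{thm:vsi}
Suppose that
\begin{equation}
\label{eq:vsi}
A_k\le I(X_k;Y_\kb|\tH_\kb),\qquad k\in\{1,2\}.
\end{equation}
Then the capacity region of the ICRF consists of the nonnegative pairs with $R_1\le A_1$ and $R_2\le A_2$. It is achieved by DF with independent $\CN(0,P_l)$ codebooks.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:vsi}}
We argue in three steps:
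\begin{itemize}
\item Every code obeys $R_k\le A_k$ asymptotically.
\item A random Gaussian code approaches both bounds at once.
\item A routine truncation gives a fixed code that meets the power constraints at every symbol.
\end{itemize}

\subsubsection{An Outer Bound}
\label{sec:outer}
By symmetry we consider $R_1$, and we may assume $A_1<\infty$. Given a code, put
\[
W_i\triangleq H_{11,i}X_{1,i}+H_{31,i}X_{3,i}+Z_{1,i},\qquad G_i\triangleq\big(|H_{11,i}|,|H_{31,i}|\big).
\]
The inputs at time $i$ are independent of the coefficients and noises at time $i$. Given $G_i$, the two phases are still independent and uniform, so the three terms of $W_i$ are orthogonal, however $X_{1,i}$ and $X_{3,i}$ are correlated. Hence
\[
\E\{|W_i|^2\,|\,G_i\}\le1+|H_{11,i}|^2P_1+|H_{31,i}|^2P_3,
\]
and so $h(W_i|G_i)\le\log(\pi e)+A_1$. Now $T_i\triangleq(M_2,\tH_1^n,Y_1^{i-1})$ determines $G_i$ and $Y_{1,i}-W_i$, and $Z_{1,i}$ is independent of $(M_1,T_i,X_{1,i},X_{3,i})$. Fano's inequality and the chain rule give
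\begin{align}
(1-P_e)nR_1-1&\le I(M_1;Y_1^n|M_2,\tH_1^n)=\sum_{i=1}^nI(M_1;W_i|T_i)\nonumber\\
&\le\sum_{i=1}^n\big(h(W_i|G_i)-h(Z_{1,i})\big)\le nA_1.
\label{eq:outer}
\end{align}

\subsubsection{An Achievable Rate Region}
\label{sec:ach}
Take a pair in the rectangle and multiply it by $1-\epsilon$. A user of rate zero has only one message, and all decisions about it are omitted. For any other user, \eqref{eq:vsi} gives
\begin{equation}
\label{eq:rates}
R_k<A_k\le I(X_k;Y_\kb|\tH_\kb).
\end{equation}

\paragraph{Code Construction}
Let $\mathcal M_k$ be the integers modulo $N_k\triangleq\lceil2^{nR_k}\rceil$. Draw words $\xvec_1(u_1)$, $\xvec_2(u_2)$ and $\xvec_3(u_1,u_2)$, for $u_k\in\mathcal M_k$. All entries are independent, and those of $\xvec_l$ are $\CN(0,P_l)$.

\paragraph{Encoding at Block $b$}
Fix $B\ge2$. User $k$ sends $m_{k,1},\dots,m_{k,B-1}\in\mathcal M_k$ in $B$ blocks of length $n$. Put $m_{k,0}=m_{k,B}=0$ and $d_{k,b}\triangleq m_{k,b}-m_{k,b-1}$. In block $b$ the three nodes transmit
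\[
\xvec_1(d_{1,b}),\qquad\xvec_2(d_{2,b}),\qquad\xvec_3(m_{1,b-1},m_{2,b-1}),
\]
the relay using its estimates of the messages.

\paragraph{Decoding the Interference}
After block $b$, Rx$_\kb$ decodes $d_{k,b}$ from that block with $U=X_k$ and $V=(Y_\kb,\tH_\kb)$. Adding up these differences gives it $m_{k,b}$.

\paragraph{Decoding at the Relay}
Through the feedback links the relay holds the data of both decisions just described, and it repeats them. It thus has $(m_{1,b},m_{2,b})$ in time for block $b+1$.

\paragraph{Decoding the Desired Messages}
After the last block, Rx$_1$ has all the messages of user 2, and it knows $m_{1,B}=0$. For $b=B,\dots,2$ it uses $m_{1,b}$ to decode $m_{1,b-1}$ from block $b$ alone, with $U=(X_1,X_3)$ and $V=(Y_1,X_2,\tH_1)$. The candidates are
\begin{equation}
\label{eq:cand}
\big(\xvec_1(m_{1,b}-u),\ \xvec_3(u,m_{2,b-1})\big),\qquad u\in\mathcal M_1.
\end{equation}
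Rx$_2$ proceeds symmetrically.

\paragraph{Probability of Error}
We use the usual genie argument (see, e.g., \cite{RU}). Consider an ideal system with the same messages, codebooks, fading and noise, in which the relay always sends the correct word and each decision is given the correct values of the earlier ones. Let $\mE$ be the event that some decision in this system is wrong. Outside $\mE$ the real system behaves identically, by induction over the decisions in the order in which they are made.

Fix the messages and one decision of the ideal system. The three words sent in its block are independent of each other and of the channel, so the true $(\Uvec,\Vvec)$ is i.i.d.\ with the law of $(U,V)$. A wrong candidate consists of words that were not sent in this block; in \eqref{eq:cand} this holds because changing $u$ changes both indices. It is therefore distributed as $\Uvec$ and independent of $\Vvec$. There are $N_k-1\le2^{nR_k}$ wrong candidates, and $I(U;V)$ is one of the two informations in \eqref{eq:rates}. So Lemma \ref{lem:test} applies to each of the at most $4B$ decisions, and $\Pr(\mE)\to0$ as $n\to\infty$.

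The rates are at least $(1-1/B)R_k$, and lengths not divisible by $B$ are padded with zeros. Letting $B\to\infty$ and $\epsilon\to0$ gives the whole rectangle.

\subsubsection{The Power Constraints}
\label{sec:power}
Replace each entry $x$ of codebook $l$ by $0$ if $|x|^2>LP_l$. The entries now have power $(1-2\eta)P_l$ for some $\eta=\eta(L)>0$. By lower semicontinuity, the strict inequalities $R_k<I(U;V)$ persist for large $L$, so we still have $\Pr(\mE)\to0$.

A word known in advance need not be transmitted, since each decoder can add its contribution to the output. This covers the relay in block 1 and any codebook with one word. The other codebooks have exponentially many words. By Chebyshev's inequality and a union bound over the $n$ coordinates, with probability tending to one the mean of $|x_{l,i}|^2$ over each such codebook is at most $(1-\eta)P_l$ for all $i$. Fix codebooks with this property for which $\Pr(\mE)\to0$. Each $d_{k,b}$ is uniform, so the sources meet their constraints. For $b\ge2$, the relay's index equals the uniform pair $(m_{1,b-1},m_{2,b-1})$ outside $\mE$. Its power at each symbol is thus at most $(1-\eta+L\Pr(\mE))P_3$, which is at most $P_3$ for large $n$.
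\hfill$\blacksquare$

\subsection{Ergodic Phase Fading and Rayleigh Fading}
Given the coefficients, all signals are Gaussian, so
\[
I(X_k;Y_\kb|\tH_\kb)=\E\bigg\{\log\bigg(1+\frac{|H_{k\kb}|^2P_k}{1+|H_{\kb\kb}|^2P_\kb+|H_{3\kb}|^2P_3}\bigg)\bigg\}.
\]
This makes \eqref{eq:vsi} explicit for both models. For phase fading the expectations disappear: $A_k=\log(1+a_{kk}^2P_k+a_{3k}^2P_3)$, and \eqref{eq:vsi} reads
\[
(a_{kk}^2P_k+a_{3k}^2P_3)(1+a_{\kb\kb}^2P_\kb+a_{3\kb}^2P_3)\le a_{k\kb}^2P_k.
\]

\subsection{Comments}
\begin{remark}
Suppose that each Rx$_k$ also sends its feedback to Tx$_\kb$. Then $T_i$ still determines $X_{2,i}$, so \eqref{eq:outer} holds unchanged and the region is the same. This is \cite[Proposition 2]{ZD}.
\end{remark}

\begin{remark}
Suppose that only Rx$_1$ sends feedback to the relay. The relay can still repeat the decision of Rx$_1$ on $d_{2,b}$. It can then decode $d_{1,b}$ with $U=X_1$ and $V=(Y_1,Y_3,X_2,X_3,\tH_1,H_{13},H_{23})$. The rectangle is therefore still the capacity region if, in addition to \eqref{eq:vsi}, $A_1\le I(U;V)$ for this pair. This is \cite[Theorem 3]{ZD}.
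\end{remark}

\section{ICRFs in the Strong Interference Regime}
\label{sec:si}
The SI conditions of \cite{ZD} are
\begin{equation}
\label{eq:si}
A_k\le I(X_k;Y_\kb|X_\kb,\tH_\kb),\qquad k\in\{1,2\}.
\end{equation}
Put $C_k\triangleq I(X_1,X_2,X_3;Y_k|\tH_k)$, and let $\RSI$ be the set of nonnegative pairs with
\[
R_1\le A_1,\qquad R_2\le A_2,\qquad R_1+R_2\le\min\{C_1,C_2\}.
\]
According to \cite[Theorem 2]{ZD}, \eqref{eq:si} implies that $\RSI$ is the capacity region. The following is what holds.

\begin{theorem}
\label{thm:si}
\emph{(i)} Under \eqref{eq:si}, $\RSI$ is achieved by DF with independent $\CN(0,P_l)$ codebooks. It is the capacity region if each receiver is required to decode both messages.

\emph{(ii)} Without that requirement, there are phase fading and Rayleigh fading ICRFs that satisfy \eqref{eq:si} and whose sum capacity exceeds $\min\{C_1,C_2\}$, by a factor arbitrarily close to two.
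\end{theorem}

\subsection{Proof of Theorem \ref{thm:si}}
\subsubsection{An Achievable Rate Region}
Multiply a pair in $\RSI$ by $1-\epsilon$, and keep the codebooks and encoders of Section \ref{sec:ach}. Each decision now concerns a pair of indices. A candidate is accepted if it passes one test of Lemma \ref{lem:test} for each nonempty set $\mS$ of users of positive rate. In test $\mS$, $U$ consists of the inputs whose words depend on the indices in $\mS$, and $V$ consists of the other inputs and the decoder's observations. A candidate that is wrong exactly on $\mS$ has the true $\Vvec$ and an independent $\Uvec$ in that test. There are at most $\prod_{k\in\mS}2^{nR_k}$ such candidates, so it suffices that $\sum_{k\in\mS}R_k<I(U;V)$ for each $\mS$.

After block $b$ the relay, which knows its own word, decodes $(d_{1,b},d_{2,b})$ from $(Y_1,Y_2,\tH_1,\tH_2)$. For $\mS=\{k\}$, \eqref{eq:si} gives $I(U;V)\ge A_k$. For $\mS=\{1,2\}$, the chain rule and \eqref{eq:si} give
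\[
I(U;V)\ge I(X_2;Y_1|\tH_1)+I(X_1;Y_2|X_2,\tH_2)\ge I(X_2;Y_1|\tH_1)+A_1=C_1.
\]
For $b=B,\dots,2$, Rx$_k$ knows $(m_{1,b},m_{2,b})$ and decodes $(m_{1,b-1},m_{2,b-1})$ from block $b$. Now $U$ always includes $X_3$. For $\mS=\{k\}$ and $\mS=\{1,2\}$, $I(U;V)$ equals $A_k$ and $C_k$, respectively. For $\mS=\{\kb\}$ it is at least $I(X_\kb;Y_k|X_k,\tH_k)\ge A_\kb$. All the requirements are met, and both receivers recover both messages. The genie argument and Section \ref{sec:power} apply as before.

\subsubsection{Converse When Both Messages Are Decoded}
The bounds $R_k\le A_k$ of Section \ref{sec:outer} did not use \eqref{eq:vsi}. If Rx$_k$ decodes both messages, repeat \eqref{eq:outer} for the message $(M_1,M_2)$, with $W_i=Y_{k,i}$, $T_i=(\tH_k^n,Y_k^{i-1})$ and $G_i$ the three magnitudes in $\tH_{k,i}$. This gives $R_1+R_2\le\E\{\log(1+\sum_{l=1}^3|H_{lk}|^2P_l)\}=C_k$, and proves (i).

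\subsubsection{A Counterexample}
Let $P_1=P_2=P_3=1$ and $s\ge2$, and take phase fading with
\[
a_{11}^2=a_{21}^2=a_{32}^2=s,\qquad a_{23}^2=s^2,\qquad a_{12}^2=s^3,\qquad a_{13}^2=s^4,\qquad a_{22}=a_{31}=0.
\]
Then $A_1=A_2=\log(1+s)$. The right side of \eqref{eq:si} is $\log(1+s^3/(1+s))>A_1$ for $k=1$, and $\log(1+s)=A_2$ for $k=2$. So \eqref{eq:si} holds. Also $\min\{C_1,C_2\}=C_1=\log(1+2s)$.

Use the code of Section \ref{sec:ach} with two changes: Tx$_2$ uses power only $1/s$, and the relay's word is indexed by $m_{2,b-1}$ alone. In block $b$ the following single-user decisions are made, with the signals not yet decoded treated as noise.
\begin{itemize}
\item Rx$_1$ decodes $d_{1,b}$ at signal-to-noise ratio (SNR) $s/2$.
\item From $Y_3$, the relay decodes $d_{1,b}$ at SNR $s^4/(1+s)$, and then $d_{2,b}$ at SNR $s$.
\item Rx$_2$ decodes $d_{1,b}$ at SNR $s^3/(1+s)$, and then $m_{2,b-1}$ at SNR $s$.
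\end{itemize}
In each case $I(U;V)=\log(1+\mathrm{SNR})$. By Lemma \ref{lem:test}, the genie argument and Section \ref{sec:power}, the pair
\[
(R_1,R_2)=\big(\log(1+s/2),\ \log(1+s)\big)
\]
is achievable. Since $(1+s/2)(1+s)-(1+2s)=s(s-1)/2>0$, it lies outside $\RSI$. For $s=2$ the sum rate is $\log6$, whereas $C_1=\log5$. As $s\to\infty$, the ratio $(R_1+R_2)/C_1$ tends to two.

For Rayleigh fading take the same gains. For any $c_j\ge0$, the quantities $\log(1+\sum_jc_j|F_j|^2)$ and $\log(1+\sum_jc_j)$ differ by at most $\sum_j\big|\log|F_j|^2\big|$, which has finite mean. Each mutual information above therefore changes by $O(1)$, uniformly in $s$. Condition \eqref{eq:si} again holds with equality for $k=2$, and it holds for $k=1$ when $s$ is large. The code achieves the sum rate $2\log s+O(1)$, while $\min\{C_1,C_2\}=\log s+O(1)$. This proves (ii).
\hfill$\blacksquare$

\subsection{Comments}
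\begin{remark}
The converse in \cite[Sec.~V-A2]{ZD} evaluates the rate at which a receiver can decode the interference for independent Gaussian inputs at full power. An arbitrary code need not use such inputs. In our example Tx$_2$ reaches the relay at low power, and Rx$_1$ never decodes its message. For the non-fading channel, Gherekhloo, Chaaban and Sezgin \cite{GCS} found a related benefit of strong source-relay links under strong interference.
\end{remark}

\begin{remark}
The factor two is the largest possible, since \eqref{eq:si} gives $A_k\le\min\{C_1,C_2\}$ for both $k$. The zero gains are not essential. In the phase fading example, a slight increase of $a_{21}$ makes both conditions \eqref{eq:si} strict, and all the rates involved are continuous in the gains.
\end{remark}

\begin{remark}
The code in the counterexample uses no feedback. The phase fading example also satisfies $a_{1k}^2+a_{2k}^2+a_{3k}^2\le a_{13}^2$ and $a_{2k}^2+a_{3k}^2\le a_{23}^2$ for both $k$. These inequalities imply the extra hypotheses of the partial feedback result \cite[Theorem 4]{ZD}, and of the no-feedback result \cite[Theorem 2]{DaboraITW} as quoted in \cite[Sec.~V-D]{ZD}. The sum-rate bound thus fails in those two statements as well.
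\end{remark}

\section{Conclusions}
\label{sec:con}
The VSI capacity theorem for the fading ICRF follows from one scalar entropy bound and one single-user test. The same tools determine the capacity region under the SI conditions when both receivers want both messages. When each wants only its own, that region is achievable and lies within a factor of two of capacity, but it can be strictly suboptimal. We leave the exact region in this case open.

\end{document}
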